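\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Spectrum determined growth of Schr\"odinger\\ and plate type systems on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the eigenvalues determine the growth rate of Schr\"odinger and plate
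equations with a bounded non-selfadjoint potential or damping, on flat tori and on
boxes. For the wave equation the answer is negative already in dimension two. We prove
that here the growth bound equals the spectral bound in three situations: in dimension
two, for every torus and every bounded potential; in every dimension, for rational tori
and Riemann integrable potentials; and in every dimension, for every torus and Gevrey
potentials. In the second situation we also obtain a Riesz basis of finite-dimensional
invariant subspaces, and in the third a quasi-polynomial estimate of the resolvent. In
particular, the best decay rate of a hinged rectangular plate with an arbitrary bounded
damping is its spectral abscissa. The proofs share features with the method of spectral splitting and
resolvent boundedness that Rabah, Sklyar and Barkhayev devised for mixed
retarded-neutral delay systems.
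\end{abstract}

\section{Introduction}

Decay rates of damped structures are usually computed from eigenvalues. In infinite
dimension this needs a justification, and it can give a wrong answer even for a bounded
perturbation of a unitary group \cite{Zab}. We examine the question for the systems
\begin{equation}\label{sys}
\dot u=iJHu+V(x)u,\qquad H=-\Delta,\qquad u(t,x)\in\C^n,
\end{equation}
on a flat torus $\T$ of dimension $d$, or on a box with Dirichlet conditions. Here $V$ is
a bounded measurable $n\times n$ matrix function, with no sign or symmetry assumption.
Either $n=1$ and $J=-1$, which is the Schr\"odinger equation with a complex potential,
or $n=2$ and $J=\operatorname{diag}(1,-1)$, which includes the damped plate equation
$w_{tt}+\Delta^2w+a(x)w_t=0$.

The operator model of \eqref{sys} is $\dot u=\cA u$ in $L^2$, where $\cA=iJH+V$. The
operator $\cA$ has compact resolvent and generates a group $U(t)$. Put
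\[
s=\sup\{\re z:\ z\in\sigma(\cA)\},\qquad
\omega_0=\lim_{t\to+\infty}t^{-1}\log\|U(t)\|.
\]
One always has $s\le\omega_0$. The problem is to decide whether $s=\omega_0$.

In dimension one this is well understood. Equality was proved for the damped string by
Cox and Zuazua \cite{CZ} and for the hinged beam by Ammari, Dimassi and Zerzeri
\cite{ADZ}. For Schr\"odinger operators with decaying potentials on $\R^d$ see
\cite{GJLS}. On compact domains of higher dimension the situation is different, as the
following well-known result shows.

\begin{thr}[M.~Renardy \cite{Ren}]\label{renardy}
For the equation $w_{tt}=w_{xx}+w_{yy}+e^{iy}w_x$ on $(\R/2\pi\Z)^2$, the spectrum of the
generator lies on the imaginary axis, while the growth bound is at least $1/2$.
\end{thr}

For damped waves, Lebeau \cite{Leb} showed that the decay rate depends on averages of the
damping along geodesics as well as on $s$. For \eqref{sys} with $d\ge2$ it is known that
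damping on any open subset of the torus gives exponential decay
\cite{Jaf,BBZ,AM}, but these results do not identify the rate. The only statement of the
equality $s=\omega_0$ that we know in this setting is that of Ammari and Sa\"idi
\cite{AS} for the square plate. To our knowledge, the problem has been open for general
rectangles and in all dimensions $d\ge3$.

Let us explain the obstacle. The one-dimensional proofs rest on a Riesz basis of
invariant subspaces of bounded dimension, which comes from the gaps in $\sigma(H)$. For
$d\ge3$ an interval of fixed length at height $\lambda$ contains on average about
$\lambda^{d/2-1}$ eigenvalues of $H$, and $V$ couples them. A non-normal matrix of
growing size can have a large resolvent far from its eigenvalues.

Rabah, Sklyar and Barkhayev \cite{RSB} met the lack of a usable basis in another problem,
the stability of delay systems with a singular neutral term. They locate the chains of
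eigenvalues by comparison with a limit model and isolate the singular block of the
characteristic matrix near each chain. They then split the state space and control the
remaining part by a uniform bound for the resolvent. Our treatment of
\eqref{sys} has similar features, and the Riesz basis in Theorem~\ref{dec} is modelled on
their splitting. Our characteristic matrix is indexed by the lattice points near a
sphere, and its singular blocks are the clusters of these points. On rational tori, the
value of the group at the period of the free flow takes the place of the neutral matrix.

Let $\Lambda\subset\R^d$ be the lattice of frequencies of $\T$. We call $\T$
\emph{rational} if there is $\tau>0$ with $\tau|k|^2\in2\pi\Z$ for all $k\in\Lambda$. We
call $V$ \emph{Riemann integrable} if it is bounded and continuous almost everywhere, and
\emph{Gevrey} if
\begin{equation}\label{gev}
\sum_{\xi\in\Lambda}\|\widehat V(\xi)\|\,e^{|\xi|^\gamma}<\infty
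\qquad\text{for some }\gamma\in(0,1).
\end{equation}
This includes all Gevrey classes, and so allows localized dampings. Our main result,
Theorem~\ref{main}, states that $s=\omega_0$ in each of the following cases:
\begin{itemize}
\item[(i)] $d\le2$, $\T$ is arbitrary and $V\in L^\infty$;
\item[(ii)] $d$ is arbitrary, $\T$ is rational and $V$ is Riemann integrable;
\item[(iii)] $d$ and $\T$ are arbitrary and $V$ is Gevrey.
\end{itemize}
Thus the problem is solved completely in dimension two. For $d\ge3$ a regularity
assumption remains. On irrational tori we reach merely continuous potentials only
generically (Corollary~\ref{generic}).

Several ingredients have earlier sources. The counting argument in case (i) goes back to
Zygmund \cite{Zyg}; see also \cite{BBZ}. In case (ii) we use a $C^*$-algebra graded by
subspaces, an idea from $N$-body theory \cite{ABG}. The grading reflects the resonant
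subtori studied by Anantharaman and Maci\`a \cite{AM}. In case (iii) we use a variant of
the lemmas on separation of resonant sites \cite{Bou,BM}, and an iteration over scales in
the manner of Fr\"ohlich--Spencer \cite{FS} and Bourgain \cite{Bou}.

Section~2 introduces the characteristic matrix. Section~3 gives the spectral
decomposition on rational tori, and Section~4 the bounds for the resolvent. In Section~5
we state and prove the main theorem and show by an example that it fails on the sphere.
Section~6 treats hinged plates.

\section{Preliminaries}

\subsection{The operator model and its spectrum}

The state space $\cH=L^2(\T;\C^n)$, with normalized measure, has the orthonormal basis
$e^{ik\cdot x}f_\varepsilon$. Here $k\in\Lambda$, $\varepsilon$ is a diagonal entry of $J$
and $f_\varepsilon$ is the corresponding coordinate vector. We denote the indices by
$\alpha=(k_\alpha,\varepsilon_\alpha)\in I$. In this basis $JH$ is diagonal, with entries
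$h_\alpha=\varepsilon_\alpha|k_\alpha|^2$. Distances between indices mean distances
between the points $k_\alpha$.

For the box $\prod_j(0,\ell_j)$ with Dirichlet conditions, we extend $V$ evenly and $u$
oddly to the torus with periods $2\ell_j$. Hypotheses on $\T$ and $V$ then refer to this
torus and this extension. The space $\cH$ becomes the subspace of functions that are odd
in every variable, and this subspace reduces the operator on the torus. Its basis
consists of products of sines, indexed by the $k\in\Lambda$ with positive coordinates.
\emph{All results of Sections 2--4 and Theorem~\ref{main} include this case.}

Fix $b\ge\|V\|_{L^\infty}$. Then $\|U(t)\|\le e^{b|t|}$, and
$\|(z-\cA)^{-1}\|\le(|\re z|-b)^{-1}$ for $|\re z|>b$. For a matrix $T$ indexed by subsets
of $I$, let $\|T\|_\gamma$ be the supremum of the row sums and column sums of
$|T_{\alpha\beta}|\exp(|k_\alpha-k_\beta|^\gamma)$. This norm is submultiplicative and,
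by Schur's test, dominates the operator norm. Condition \eqref{gev} gives
$\|V\|_\gamma<\infty$. For the box this holds because $V_{\alpha\beta}$ is a signed sum of
entries of $\widehat V(k_\alpha-rk_\beta)$ over the coordinate reflections $r$, and
$|k_\alpha-rk_\beta|\ge|k_\alpha-k_\beta|$. When $V$ is Gevrey we also take
$b\ge\|V\|_\gamma$.

We use two classical theorems.

\begin{prop}[Gearhart--Pr\"uss \cite{Pru}]\label{GP}
Let $t>0$. The number $e^{tz}$ lies outside $\sigma(U(t))$ if and only if the resolvent of
$\cA$ exists and is uniformly bounded on $z+(2\pi i/t)\Z$.
\end{prop}

\begin{prop}[Keldysh, see {\cite[Ch.~V]{GK}}]\label{Kel}
A bounded perturbation of a selfadjoint operator whose resolvent belongs to a Schatten
class has a complete system of root vectors.
\end{prop}

In particular, the root vectors of $\cA$ are complete and $|s|\le b$.

\subsection{The characteristic matrix}

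For $\omega\in\R$ and $M\ge40(b+1)$ define the finite set of resonant indices and its
complement:
\[
Z=\{\alpha\in I:\ |h_\alpha-\omega|\le M\},\qquad N=I\setminus Z.
\]
The points $k_\alpha$, $\alpha\in Z$, belong to the shell
\[
S=\{k\in\Lambda:\ \big||k|^2-|\omega|\big|\le M\}.
\]
We write $z=i\omega+\zeta$ and denote blocks of matrices by subscripts. Constants $C$ may
depend on $\Lambda$, $V$ and $M$, but never on $\omega$.

\begin{lem}\label{schur}
For $|\zeta|\le M/2$ the block $(z-\cA)_{NN}$ is invertible. The analytic matrix functions
\[
\Sigma(\zeta)=V_{ZN}\big((z-\cA)_{NN}\big)^{-1}V_{NZ},\qquad
F(\zeta)=(z-\cA)_{ZZ}-\Sigma(\zeta)
\]
satisfy $\|\Sigma\|\le4b^2/M$ and $\|F\|\le2M$. If $V$ is Gevrey, the same bounds hold in
the norm $\|\cdot\|_\gamma$. Moreover, $z\in\sigma(\cA)$ if and only if
$\det F(\zeta)=0$, and otherwise
\begin{equation}\label{red}
\|(z-\cA)^{-1}\|\le 2\|F(\zeta)^{-1}\|+1 .
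\end{equation}
\end{lem}

\begin{proof}
We have $|z-ih_\alpha|\ge M/2$ on $N$. The Neumann series gives an inverse $R_N$ of
$(z-\cA)_{NN}$ of norm at most $4/M$, in either norm. The bounds for $\Sigma$ and $F$
follow, since $|z-ih_\alpha|\le3M/2$ on $Z$. Block elimination shows that $z-\cA$ and $F$
are invertible simultaneously, and that
\[
(z-\cA)^{-1}=\begin{pmatrix}I\\ R_NV_{NZ}\end{pmatrix}F^{-1}
\begin{pmatrix}I& V_{ZN}R_N\end{pmatrix}+\begin{pmatrix}0&0\\0&R_N\end{pmatrix}.
\]
This gives \eqref{red}. If $Z$ is empty, only the last term is present.
\end{proof}

\section{Spectral decomposition of the state space}

In this section $\T$ is rational, so that the free group $U_0(t)=e^{itJH}$ satisfies
$U_0(\tau)=I$.

\subsection{Decomposition on a rational torus}

\begin{thr}[on spectral decomposition]\label{dec}
Let $\T$ be rational and let $V$ be Riemann integrable. Then $\sigma(U(\tau))$ is at most
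countable and
\begin{equation}\label{smt}
\sigma(U(\tau))=\overline{e^{\tau\sigma(\cA)}}.
\end{equation}
There are a bounded operator $B$ and a Riesz basis $\{\cH_j\}_{j\in\Z}$ of
finite-dimensional $\cA$-invariant subspaces of $\cH$ (some possibly trivial) such that
$\cA=B+2\pi ij/\tau$ on $\cH_j$.
\end{thr}

\begin{proof}
On the torus, Lemma~\ref{mono} below places $U(\tau)$ in a $C^*$-algebra whose elements
have at most countable spectrum by Lemma~\ref{count}. For the box, $U(\tau)$ is a direct
summand of the operator on the torus, so its spectrum is also at most countable.

We now argue as in Floquet's theorem. Since $U(\tau)$ is invertible, some closed ray from
the origin misses its spectrum. The holomorphic calculus defines the bounded operator
$B=\tau^{-1}\log U(\tau)$, which commutes with every $U(t)$. The group
$G(t)=e^{-tB}U(t)$ has generator $\cA-B$ and period $\tau$. It is unitary for the
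equivalent scalar product $\int_0^\tau\langle G(t)u,G(t)v\rangle\,dt$. Hence the subspaces
\[
\cH_j=\ker(\cA-B-2\pi ij/\tau)
\]
are complete and are orthogonal for this product, that is, they form a Riesz basis. They
are finite-dimensional because $\cA-B$ has compact resolvent. They are invariant under
$B$, and hence under $\cA$.

Let $\mu$ be an isolated point of $\sigma(U(\tau))$ and let $P\ne0$ be its Riesz
projection. It commutes with $G(t)$, so $P\cH_j\subset\cH_j$ for all $j$, and
$P\cH_j\neq\{0\}$ for some $j$. This finite-dimensional invariant subspace contains an
eigenvector of $\cA$, whose eigenvalue $z$ satisfies $e^{\tau z}=\mu$. Isolated points are
dense in a countable compact set. This proves the inclusion $\subset$ in \eqref{smt}, and
the opposite inclusion is evident.
\end{proof}

\subsection{Auxiliary results}

Here we work on the whole torus and write $e_k=e^{ik\cdot x}$. Let $E$ run over the
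subspaces of $\R^d$ spanned by vectors of $\Lambda$, including $\{0\}$, and let $\pi_E$ be
the orthogonal projection onto $E$. Rationality gives $\tau\,k\cdot\xi\in\pi\Z$ for
$k,\xi\in\Lambda$. Therefore $\pi_E\Lambda$ has only finitely many points in each bounded
set. For $p,q\in\pi_E\Lambda$ with $p-q\in\Lambda$ put
\[
T^E_{pq}e_k=\begin{cases}e_{k+p-q},&\pi_Ek=q,\\0,&\pi_Ek\ne q.\end{cases}
\]
Let $\fA_E$ be the closed linear span of the operators $T^E_{pq}\otimes m$, where $m$ is
an $n\times n$ matrix. Let $\fA$ be the closed linear span of all the $\fA_E$.

\begin{lem}\label{count}
$\fA$ is a unital $C^*$-algebra, and each of its elements has at most countable spectrum.
\end{lem}

\begin{proof}
Call a $C^*$-algebra \emph{of compact type} if it is a $c_0$-direct sum of algebras of
all compact operators on Hilbert spaces. This class is stable under quotients and
$c_0$-sums. We have $(T^E_{pq})^*=T^E_{qp}$ and
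$T^E_{pq}T^E_{p'q'}=\delta_{qp'}T^E_{pq'}$. Thus the $T^E_{pq}$ are matrix units, and
$\fA_E$ is of compact type. The algebra $\fA_{\{0\}}$ consists of the constant matrices.

A product $T^E_{pq}T^{E'}_{p'q'}$ shifts $k$ by a vector of $\Lambda\cap(E+E')$, on the set
where $\pi_Ek$ and $\pi_{E'}k$ take prescribed values. These two projections depend only
on $\pi_{E+E'}k$ and determine it. The product is therefore zero or a matrix unit for
$E+E'$, and
\begin{equation}\label{grad}
\fA_E\,\fA_{E'}\subset\fA_{E+E'}.
\end{equation}
So $\fA$ is a unital $C^*$-algebra, and the closed span $\fJ_r$ of the $\fA_E$ with
$\dim E\ge r$ is an ideal. By \eqref{grad}, the images in $\fA/\fJ_{r+1}$ of the different
$\fA_E$ with $\dim E=r$ annihilate each other. Hence $\fJ_r/\fJ_{r+1}$ is of compact type.

Fix $x\in\fA$ and let $\sigma_r$ be the spectrum of its image in $\fA/\fJ_r$. The set
$\sigma_1$ is finite. Suppose that $\sigma_r$ is at most countable. Represent
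$\fJ_r/\fJ_{r+1}$ faithfully and nondegenerately by compact operators, and extend this to
a unital representation $\varphi$ of $\fA/\fJ_{r+1}$. Together with the quotient map onto
$\fA/\fJ_r$, it gives an injective $*$-homomorphism. Consequently
$\sigma_{r+1}=\sigma_r\cup\sigma(\varphi(x))$.

For $z\notin\sigma_r$ the operator $\varphi(x)-z$ is invertible modulo compact operators,
and for large $|z|$ it is invertible. The set $\C\setminus\sigma_r$ is connected. By the
analytic Fredholm theorem, $\sigma(\varphi(x))\setminus\sigma_r$ is discrete. So
$\sigma_{r+1}$ is at most countable. Since $\fJ_{d+1}=0$, induction finishes the proof.
\end{proof}

\begin{lem}\label{mono}
If $V$ is Riemann integrable, then $U(\tau)\in\fA$.
\end{lem}

\begin{proof}
First let $V$ be a trigonometric polynomial. With $V(t)=U_0(-t)VU_0(t)$, we have the norm
convergent series
\[
U(\tau)=I+\sum_{m\ge1}\int_{0<t_1<\dots<t_m<\tau}V(t_m)\cdots V(t_1)\,dt .
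\]
Expand $V$ into Fourier monomials and matrix entries. The $m$-th term becomes a finite
linear combination of operators that act on one component by
$e_kf_{\varepsilon_0}\mapsto c(k)e_{k_m}f_{\varepsilon_m}$. Here
$k_j=k+\xi_1+\dots+\xi_j$ with fixed $\xi_j\in\Lambda$, and
\[
c(k)=\int_{0<t_1<\dots<t_m<\tau}e^{i\sum_jt_j\phi_j(k)}\,dt,\qquad
\phi_j(k)=\varepsilon_{j-1}|k_{j-1}|^2-\varepsilon_j|k_j|^2 .
\]
By the Riemann--Lebesgue lemma, $c(k)\to0$ as $\max_j|\phi_j(k)|\to\infty$.

If all the $\varepsilon_j$ are equal, then $\phi_j(k)=\pm2k\cdot\xi_j+\text{const}$. With
$E=\operatorname{span}(\xi_1,\dots,\xi_m)$, the coefficient $c$ is then a function of
$\pi_Ek$ that vanishes at infinity, and the operator lies in $\fA_E$. Otherwise some
$|\phi_j(k)|$ tends to infinity with $|k|$, and the operator lies in $\fA_{\R^d}$. Thus
$U(\tau)\in\fA$. Uniform approximation extends this to continuous $V$.

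For the general case we use the following theorem \cite[Theorem~1]{AM}, which extends a
result of Bourgain on eigenfunctions. If $(u_j)$ is bounded in $L^2((\R/2\pi\Z)^D)$, then
every weak limit of the measures $\big(\int_0^T|e^{it\Delta}u_j|^2dt\big)dx$ is absolutely
continuous.

This statement holds on $\T$ as well. Indeed, diagonalize the form $|k|^2$ over
$\mathbb Q$ and write each coefficient as a sum of four rational squares. This yields an
injective homomorphism $\iota:\Lambda\to\Z^{4d}$ with $|\iota k|^2=\theta|k|^2$ for some
$\theta>0$. The dual map $(\R/2\pi\Z)^{4d}\to\T$ preserves Haar measure and intertwines the
Laplacians up to the factor $\theta$.

For the real and imaginary part $g$ of each entry of $V$ form the envelopes
\[
g_j^+(x)=\sup_y\big(g(y)-j\dist(x,y)\big),\qquad
g_j^-(x)=\inf_y\big(g(y)+j\dist(x,y)\big).
\]
They provide uniformly bounded continuous $V_j$, and continuous functions $\beta_j$
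decreasing to zero almost everywhere, with $\|V(x)-V_j(x)\|\le\beta_j(x)$. We claim that
\[
\epsilon_j^2:=\sup_{\|u\|=1}\int_0^\tau\|\beta_jU_0(t)u\|^2dt\longrightarrow0 .
\]
If not, there are unit vectors $u_j$ for which these integrals exceed some $c>0$. Let $\nu$
be a weak limit of the measures $\big(\int_0^\tau|U_0(t)u_j|^2dt\big)dx$. Monotonicity
gives $\int\beta_i^2\,d\nu\ge c$ for every $i$. This contradicts the absolute continuity
of $\nu$.

Let $U_j$ be the group with potential $V_j$. The formula
\[
U_j(t)=U_0(t)+\int_0^tU_0(t-r)V_jU_j(r)\,dr
\]
and Minkowski's inequality bound the norm of $(V-V_j)U_j(t)u$ in $L^2(0,\tau;\cH)$ by
$C\epsilon_j\|u\|$. Therefore
\[
U(\tau)-U_j(\tau)=\int_0^\tau U(\tau-t)(V-V_j)U_j(t)\,dt
\]
has norm at most $C\epsilon_j$, and $U(\tau)\in\fA$.
\end{proof}

\section{Boundedness of the resolvent}

On an irrational torus there is no period, and we estimate the resolvent directly. Let
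$v_\varepsilon$ be the mean value of the diagonal entry $V_{\varepsilon\varepsilon}$.

\begin{thr}[on resolvent boundedness]\label{res}
Let $\T$ be an arbitrary flat torus.
\begin{itemize}
\item[\rm(a)] Let $d\le2$ and $V\in L^\infty$. If $y>s$ and $y\ne\re v_\varepsilon$ for all
$\varepsilon$, then the resolvent of $\cA$ is bounded on the line $\re z=y$.
\item[\rm(b)] Let $d$ be arbitrary and let $V$ be Gevrey. There are $C,p>0$ such that for
all $z\notin\sigma(\cA)$
\begin{equation}\label{quasi}
\|(z-\cA)^{-1}\|\le\exp\Big(C\log^p\Big(2+\frac1{\dist(z,\sigma(\cA))}\Big)\Big).
\end{equation}
\end{itemize}
\end{thr}

The difficulty in both parts is that the size of $F$ is not bounded as
$|\omega|\to\infty$. In (a) we show that $F$ differs from a matrix with bounded inverse by
a matrix of bounded Hilbert--Schmidt norm. In (b) we split $F$ into blocks of controlled
size. We then show that a zero of the determinant of any one block produces an
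eigenvalue of $\cA$ nearby.

\subsection{The proof in dimension two}

\begin{lem}\label{zyg}
Let $d\le2$. Every $\xi\ne0$ has at most $C$ representations $\xi=k-l$ with $k,l\in S$.
\end{lem}

\begin{proof}
Put $m=(k+l)/2$. Since $2m\cdot\xi=|k|^2-|l|^2$, the component of $m$ along $\xi$ has
modulus at most $M/|\xi|\le C$. This suffices for $d=1$. For $d=2$ we also have
\[
|m|^2=\tfrac12(|k|^2+|l|^2)-\tfrac14|\xi|^2 .
\]
So the square of the other component of $m$ lies in an interval of length $C$ determined
by $\xi$ and $\omega$. Thus $k$ lies in the union of two discs of bounded radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}(a)]
We may assume $|y|\le b$. Choose $\eta>0$ with $2\eta\le|y-\re v_\varepsilon|$ for all
$\varepsilon$, and choose $M\ge40(b+1)$ with $4b^2/M\le\eta/2$. Suppose that the resolvent
is unbounded along a sequence $y+i\omega_j$. Then $|\omega_j|\to\infty$. We may assume
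that $|\omega_j|>M$, that all $\omega_j$ have the same sign $\varepsilon$, and that $Z$ is
nonempty for each of them. All indices in $Z$ then have $\varepsilon_\alpha=\varepsilon$.

Write $V_{ZZ}=v_\varepsilon I+W$. Then $\|W\|\le2b$, and Lemma~\ref{zyg} bounds the
Hilbert--Schmidt norm:
\[
\|W\|_2^2\le C\sum_{\xi\ne0}|\widehat V_{\varepsilon\varepsilon}(\xi)|^2\le Cb^2 .
\]
For the box, $W$ is a compression of the corresponding matrix on the torus, so the same
bound holds.

Let $\mathcal O$ be the component containing $y$ of the set
\[
\{\zeta:\ |\im\zeta|<1,\ |\re\zeta|<11(b+1),\ |\re(\zeta-v_\varepsilon)|>\eta\}.
\]
It contains one of the points $\zeta_*=\pm10(b+1)$. On $\mathcal O$ the matrix
$G=(z-iJH-v_\varepsilon)_{ZZ}-\Sigma$ satisfies
$\|G^{-1}\|\le2/|\re(\zeta-v_\varepsilon)|$. Hence
\[
F=G(I-T),\qquad T=G^{-1}W,\qquad \|T\|_2\le C\ \text{ on }\mathcal O,\qquad
\|T(\zeta_*)\|\le\tfrac12 .
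\]
Let $f_j=\det(I-T)\,e^{\operatorname{tr}T}$ be the regularized determinant for
$\omega=\omega_j$. Carleman's inequalities \cite[Section~XI.6]{DS} state that
\[
|f_j|\le e^{\|T\|_2^2/2},\qquad |f_j|\,\|(I-T)^{-1}\|\le e^{(1+\|T\|_2^2)/2}.
\]
Since $|\log((1-\mu)e^\mu)|\le|\mu|^2$ for $|\mu|\le1/2$, we also have
$|f_j(\zeta_*)|\ge e^{-\|T(\zeta_*)\|_2^2}\ge 1/C$.

By Montel's theorem, a subsequence of $f_j$ converges locally uniformly on $\mathcal O$ to
some $f\not\equiv0$. No $f_j$ vanishes where $\re\zeta>s$, so $f(y)\ne0$ by Hurwitz's
theorem. Thus $F(y)^{-1}$ is bounded along this subsequence. By \eqref{red} so is the
resolvent, which is a contradiction.
\end{proof}

\subsection{The proof for Gevrey potentials}

Fix $M=40(b+1)$ and $K=2(d+2)/\gamma$. For $X\subset Z$ write $F_X=F_{XX}$. We say that a
nonempty set $X\subset Z$ is \emph{isolated at scale} $\rho\ge1$ if
\[
\diam X\le\rho,\qquad \dist(X,Z\setminus X)>\rho^K .
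\]
Such a set has at most $C\rho^d$ elements. Below, $R_*$ is a large constant independent of
$\omega$, which we increase finitely many times.

\begin{lem}\label{part}
There is $\kappa\ge2$, independent of $\omega$, with the following property. For each
$R\ge R_*$ the set $Z$ has a partition $\cP(R)$ into blocks $X$ that are isolated at scales
$\rho_X\in[R,R^\kappa]$. Each block of $\cP(R)$ lies in a block of $\cP(R^\kappa)$.
\end{lem}

\begin{proof}
Put $a=(d+2)K+1$, $\kappa=(d+2)a^d$ and $D_j=R^{a^j}$. Fix a point $k$ of $Z$. Let $E_j$ be
the span of the vectors $l-k$, where $l$ runs over the points of $Z$ with
$|l-k|\le D_j$. These subspaces increase, so $E_j=E_{j+1}=:E$ for some $0\le j\le d$. Put
$D=D_j$ and $y=\pi_Ek$.

Choose a basis $\xi_1,\dots,\xi_r$ of $E$ among the differences of length at most $D$. As
$k$ and $k+\xi_i$ lie in $S$, we have $|y\cdot\xi_i|\le M+D^2/2\le D^2$. The exterior
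product $\xi_1\wedge\dots\wedge\xi_r$ is a nonzero vector of the lattice
$\bigwedge^r\Lambda$, so its length is at least $1/C$. The vectors of the dual basis
therefore have length at most $CD^{r-1}$, and $|y|\le CD^{d+1}$. This is also true if
$E=\{0\}$.

Now let $l=k+\xi$ be a point of $Z$ with $|\xi|\le D_{j+1}$. Then $\xi\in E$ and
$|y+\xi|^2-|y|^2=|l|^2-|k|^2\le2M$. Hence
\[
|\xi|\le2|y|+\sqrt{2M}\le\rho/2,\qquad\text{where }\rho=D^{d+2}\in[R,R^\kappa].
\]
Since $D_{j+1}=D\rho^K>\rho^K+\rho$, the indices of $Z$ within distance $D_{j+1}$ of $k$
form a set isolated at scale $\rho$.

Suppose that two sets, isolated at scales $\rho\le\rho'$, intersect. Every point of the
first is within $\rho\le\rho'^K$ of the second, so the first is contained in the second.
We take for $\cP(R)$ the maximal sets among those isolated at some scale in
$[R,R^\kappa]$. The same observation gives the last assertion.
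\end{proof}

\begin{lem}\label{cartan}
Let $X\subset Z$ have $m$ elements. Then $\det F_X$ has at most $Cm$ zeros in
$|\zeta|\le M/4$. If $|\zeta|\le M/8$, $0<\delta\le1$, and $\det F_X$ has no zero at
distance less than $\delta$ from $\zeta$, then
$\|F_X(\zeta)^{-1}\|\le(C/\delta)^{Cm}$.
\end{lem}

\begin{proof}
Put $f=\det F_X$. Then $|f|\le(2M)^m$ for $|\zeta|\le M/2$. At $\zeta_*=2b+1$ the matrix
$F_X$ is the sum of a diagonal matrix with entries of modulus at least $2b+1$ and a
matrix of norm at most $2b$. Hence $\|F_X(\zeta_*)^{-1}\|\le1$ and $|f(\zeta_*)|\ge1$.
Since $|\zeta_*|\le M/8$, Jensen's formula gives the bound on the number of zeros.

Divide $f$ by the Blaschke product of its zeros in the disc $|\zeta|<M/4$. The quotient
$g$ has no zeros there, and satisfies $|g|\le(2M)^m$ and $|g(\zeta_*)|\ge1$. Harnack's
inequality for $\log((2M)^m/|g|)$ gives $|g|\ge e^{-Cm}$ on $|\zeta|\le M/8$. Each Blaschke
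factor has modulus at least $\delta/C$ at the given point. Finally,
$\|F_X^{-1}\|\le\|F_X\|^{m-1}/|f|$.
\end{proof}

\begin{lem}\label{decouple}
Let $R\ge R_*$, let $Y$ be a union of blocks of $\cP(R)$, and let $F_Y^0$ be the direct sum
of the matrices $F_X$ over these blocks. Suppose that $|\zeta|\le M/8$ and that
$\det F_Y^0$ has no zero at distance less than $e^{-2R}$ from $\zeta$. Then, at the point
$\zeta$,
\[
\|(F_Y^0)^{-1}\|\le\exp(R^{\kappa(d+2)}),\qquad
\|(F_Y-F_Y^0)(F_Y^0)^{-1}\|\le\tfrac12 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{cartan} and $\rho_X\ge R$,
\[
\|F_X^{-1}\|\le(Ce^{2R})^{C\rho_X^d}\le\exp(\rho_X^{d+2}).
\]
This gives the first bound. Let $Q$ be the diagonal matrix equal to $\exp(\rho_X^{d+2})$ on
each block $X$. Then $\|Q^{-1}(F_Y^0)^{-1}\|\le1$, so it suffices to estimate
$(F_Y-F_Y^0)Q$.

Consider an entry $(\alpha,\beta)$ of this matrix with $\beta\in X$. It vanishes unless
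$r=|k_\alpha-k_\beta|>\rho_X^K\ge R_*^K$. In that case $\rho_X^{d+2}\le r^{\gamma/2}$, and
the entry has modulus at most
\[
|F_{\alpha\beta}|\,e^{r^{\gamma/2}}\le\frac1{4M}|F_{\alpha\beta}|\,e^{r^\gamma}.
\]
Since $\|F\|_\gamma\le2M$, Schur's test gives the second bound.
\end{proof}

The next lemma is the central step. Its constants do not depend on the number of blocks.

\begin{lem}\label{lift}
Let $R\ge R_*$ and $X\in\cP(R)$. If $\det F_X(\zeta_0)=0$ and $|\zeta_0|\le b+2$, then
$\cA$ has an eigenvalue within distance $2e^{-R}$ of $i\omega+\zeta_0$.
\end{lem}

\begin{proof}
Put $R_0=R$ and $R_{j+1}=R_j^\kappa$, so that $\sum_je^{-R_j}\le2e^{-R}<1$. Let $X_j$ be the
block of $\cP(R_j)$ that contains $X$. We construct zeros $\zeta_j$ of $\det F_{X_j}$ with
$|\zeta_{j+1}-\zeta_j|\le e^{-R_j}$. All of them then satisfy $|\zeta_j|\le b+3\le M/8-1$.

Suppose that $\zeta_j$ has been found. The set $Y=X_{j+1}$ is a union of blocks of
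$\cP(R_j)$, one of which is $X_j$. Let $F_Y^0$ be the corresponding direct sum. Since $Y$
has at most $CR_j^{\kappa^2d}$ elements, Lemma~\ref{cartan} shows that $\det F_Y^0$ has at
most $CR_j^{\kappa^2d}$ zeros in $|\zeta|\le M/4$. Consider the radii $t$ for which the
circle $|\zeta-\zeta_j|=t$ passes within $e^{-2R_j}$ of one of these zeros. They form a
set of measure at most
\[
CR_j^{\kappa^2d}e^{-2R_j}<e^{-R_j}.
\]
Choose $t\in(0,e^{-R_j})$ outside this set.

By Lemma~\ref{decouple}, the matrices $F_Y^0+\theta(F_Y-F_Y^0)$, $0\le\theta\le1$, are
invertible on that circle. By the argument principle their determinants have the same
number of zeros inside it. For $\theta=0$ there is the zero $\zeta_j$. So for $\theta=1$
there is a zero $\zeta_{j+1}$.

As soon as $R_j\ge\diam Z$, we have $X_j=Z$. Then $i\omega+\zeta_j\in\sigma(\cA)$ by
Lemma~\ref{schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}(b)]
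It suffices to consider $|\re z|\le b+1$. Put
\[
\omega=\im z,\quad \zeta=\re z,\quad \delta=\dist(z,\sigma(\cA)),\quad
R=\max\{R_*,\log(4/\delta)\}.
\]
Suppose that $\det F_X$ vanished within $e^{-2R}$ of $\zeta$ for some $X\in\cP(R)$.
Lemma~\ref{lift} would give an eigenvalue of $\cA$ within $e^{-2R}+2e^{-R}<\delta$ of $z$,
which is impossible. So Lemma~\ref{decouple} applies with $Y=Z$, and
\[
\|F(\zeta)^{-1}\|\le2\exp(R^{\kappa(d+2)}).
\]
Together with \eqref{red}, this proves \eqref{quasi} with $p=\kappa(d+2)$.
\end{proof}

\section{Stability analysis}

\begin{thr}[on the growth bound]\label{main}
Consider \eqref{sys} on a flat torus, or on a box with Dirichlet conditions. Assume one
of the following:
\begin{itemize}
\item[\rm(i)] $d\le2$ and $V\in L^\infty$;
\item[\rm(ii)] $\T$ is rational and $V$ is Riemann integrable;
\item[\rm(iii)] $V$ is Gevrey.
\end{itemize}
Then $\omega_0=s$. In particular, the system is exponentially stable if and only if
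$s<0$. In case {\rm(iii)} we have in addition, for all $t>0$,
\begin{equation}\label{sharp}
\sigma(U(t))=\overline{e^{t\sigma(\cA)}},\qquad
\|U(t)\|\le\exp\big(st+C\log^p(2+t)\big).
\end{equation}
\end{thr}

\begin{proof}
Recall that the spectral radius of $U(t)$ equals $e^{\omega_0t}$.

(i) Take $y>s$ different from the numbers $\re v_\varepsilon$. By Theorem~\ref{res}(a) and
Proposition~\ref{GP}, the circle $|\mu|=e^y$ misses $\sigma(U(1))$. Thus
$\cH=\cH^0\oplus\cH^1$, where the closed invariant subspaces $\cH^0$ and $\cH^1$
correspond to the spectrum inside and outside this circle. A root vector of $\cA$ with
eigenvalue $z$ is a root vector of $U(1)$ with eigenvalue $e^z$. As $\re z<y$, it lies in
$\cH^0$. Proposition~\ref{Kel} now gives $\cH^0=\cH$, and so $\omega_0<y$. Since $y$ can be
arbitrarily close to $s$, we obtain $\omega_0=s$.

(ii) This follows from \eqref{smt}.

(iii) The operator $U(t)$ is invertible. If $e^{tz}$ is not in the closure of
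$e^{t\sigma(\cA)}$, then $z+(2\pi i/t)\Z$ is at a positive distance from $\sigma(\cA)$. By
\eqref{quasi} and Proposition~\ref{GP}, $e^{tz}\notin\sigma(U(t))$. This proves the first
formula in \eqref{sharp}, and hence $\omega_0=s$.

For the second formula we may assume $t\ge1$. Put $y=s+1/t$, and let $m$ be the supremum
of the norm of the resolvent on $\re z=y$. By \eqref{quasi}, $\log m\le C\log^p(2+t)$. The
resolvent identity gives
\[
\|(y+i\omega-\cA)^{-1}u\|\le C(1+m)\|(b+2+i\omega-\cA)^{-1}u\| .
\]
Both lines lie to the right of $\omega_0$. Plancherel's theorem on these lines yields
\[
\int_0^\infty e^{-2yr}\|U(r)u\|^2dr\le C(1+m)^2\|u\|^2 .
\]
For $r\in[t-1,t]$ we have $\|U(t)u\|\le e^b\|U(r)u\|$. Hence
$\|U(t)\|\le C(1+m)e^{yt}$, as required.
\end{proof}

\begin{cor}\label{generic}
On every flat torus, the potentials with $\omega_0=s$ form a dense $G_\delta$ subset of
the space of continuous potentials.
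\end{cor}

\begin{proof}
The function $\omega_0=\inf_{t>0}t^{-1}\log\|U(t)\|$ is upper semicontinuous in $V$. The
function $s$ is lower semicontinuous, because isolated eigenvalues of finite multiplicity
persist under small bounded perturbations. So the sets $\{\omega_0-s<1/j\}$ are open. By
Theorem~\ref{main}(iii) they contain all trigonometric polynomials.
\end{proof}

\subsection{An example on the sphere}

Theorem~\ref{main} depends on the geometry, and not only on the order of the equation. To
see this we take a potential of the triangular kind studied by Guillemin and Uribe
\cite{GU}. The mechanism is that of Theorem~\ref{renardy}.

\begin{prop}
On the unit sphere of $\R^3$ let $\cA=i\Delta+(x_1+ix_2)^2$. Then $s=0$ and
$\omega_0\ge1/2$.
\end{prop}

\begin{proof}
Let $\cA u=zu$ with $\re z\ne0$. Write $u=\sum_mu_m$ according to the angular momentum $m$
about the $x_3$-axis. Then $(z-i\Delta)u_m=Vu_{m-2}$, where $V=(x_1+ix_2)^2$. In the sector
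$m$ we have $-\Delta\ge m^2$, so
\[
\|u_m\|\le C_z(1+m^2)^{-1}\|u_{m-2}\|.
\]
Iteration gives $u_m=0$ for every $m$. The spectrum is thus purely imaginary, and it is
nonempty by Proposition~\ref{Kel}.

Put $w=x_1+ix_3$ and $\psi_l=w^l/\|w^l\|$. This is a spherical harmonic with eigenvalue
$\lambda_l=l(l+1)$, and $\|x_2\psi_l\|\to0$ as $l\to\infty$. Since
$V=\frac12+\frac14(w^2+\overline w^2)+O(|x_2|)$ and $|w|^2=1-x_2^2$, we have in $L^2$
\[
V\psi_l=\tfrac12\psi_l+\tfrac14(\psi_{l+2}+\psi_{l-2})+o(1).
\]
The vectors
\[
\phi_l=\psi_l+\sum_\pm\frac{\psi_{l\pm2}}{4i(\lambda_{l\pm2}-\lambda_l)}
\]
therefore satisfy $\|\phi_l\|\to1$ and $(\cA+i\lambda_l-\frac12)\phi_l\to0$. The resolvent is
unbounded on the line $\re z=1/2$, so $\omega_0\ge1/2$.
\end{proof}

\section{Decay analysis for hinged plates}

On $\Omega=\prod_{j=1}^d(0,\ell_j)$ consider
\begin{equation}\label{plate}
w_{tt}+\Delta^2w+a(x)w_t=0,\qquad w=\Delta w=0\ \text{ on }\partial\Omega,
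\end{equation}
with energy $\mathcal E(t)=\frac12(\|w_t\|^2+\|\Delta w\|^2)$. The coefficient
$a\in L^\infty(\Omega)$ may change sign. Let $s(a)$ be the supremum of $\re z$ over those
$z$ for which $z^2w+\Delta^2w+zaw=0$ has a nonzero solution with these boundary
conditions.

\begin{thr}[on the best decay rate]
Assume one of the following:
\begin{itemize}
\item[\rm(i)] $d=2$;
\item[\rm(ii)] all ratios $\ell_i^2/\ell_j^2$ are rational and $a$ is Riemann integrable;
\item[\rm(iii)] the even periodic extension of $a$ is Gevrey.
\end{itemize}
Then the infimum of the numbers $y$ for which $\mathcal E(t)\le C_ye^{2yt}\mathcal E(0)$
holds for all solutions of \eqref{plate} and all $t\ge0$ is equal to $s(a)$.
\end{thr}

\begin{proof}
Let $H$ be the Dirichlet Laplacian $-\Delta$ on $\Omega$, and put $u_\pm=w_t\pm iHw$. The
map $(w,w_t)\mapsto(u_+,u_-)$ is an isomorphism of the energy space
$(H^2\cap H^1_0)\times L^2$ onto $L^2(\Omega;\C^2)$, and
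$4\mathcal E=\|u_+\|^2+\|u_-\|^2$. Equation \eqref{plate} becomes
\[
\dot u_\pm=\pm iHu_\pm-\tfrac a2(u_++u_-).
\]
This is \eqref{sys} with $J=\operatorname{diag}(1,-1)$ and with all entries of $V$ equal to
$-a/2$. The frequency lattice is $\prod_j(\pi/\ell_j)\Z$, which is rational exactly when
the ratios $\ell_i^2/\ell_j^2$ are. It remains to apply Theorem~\ref{main}.
\end{proof}

\section{Conclusion and perspectives}

For Schr\"odinger and plate type systems on flat tori and boxes, the spectrum determines
the growth rate. In dimension two this holds for all bounded coefficients, and in higher
dimensions under the regularity assumptions of Theorem~\ref{main}. The analogous
statements are false for the wave equation on the torus and for the Schr\"odinger equation
on the sphere.

Two cases remain undecided for $d\ge3$. On rational tori, our proof would cover every
$V\in L^\infty$ if the densities $\int_0^\tau|U_0(t)u|^2dt$, $\|u\|=1$, were uniformly
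integrable. On irrational tori, we do not know whether a continuous potential outside the
Gevrey classes can have $s<\omega_0$.

\end{document}
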